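\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\MW}{{\rm MW}}
\newcommand{\Bir}{{\rm Bir}\,}
\newcommand{\End}{{\rm End}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Relations among Mordell-Weil groups]
{Mordell-Weil groups of a non-uniruled variety - Campana's question in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E07, 14J32, 14K99, 20F65}

\begin{abstract}
On any non-uniruled variety, high multiples of translations along finitely many simple abelian fibrations generate a graph product of groups of affine transformations of abelian varieties. So every relation that survives in high multiples follows from commutations and from relations that hold on fibres of Kummer type. In particular, suitable powers of two translations generate a free group or a nilpotent group. We also give a criterion for free products valid on all projective varieties.
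\end{abstract}

\maketitle

\section{Introduction - Background and the statement of main results}

We work with projective varieties over $\C$. The main result is Theorem (\ref{main}). It is complemented by Theorems (\ref{two}) and (\ref{all}).

Let $X$ be a variety and $K=\C(X)$. An {\it abelian fibration} is a dominant rational map $\varphi : X \dashrightarrow B$ whose generic fibre is birational, over $k=\C(B)$, to a torsor $V$ under an abelian variety $A\neq 0$. We identify $\varphi$ with the subfield $k\subset K$, and write $k_i, V_i, A_i$ for the data of $\varphi_i$. The Mordell-Weil group $\MW(\varphi)=A(k)$ acts on $V$ by translations $t_s$, so it is a subgroup of $\Bir X$. By the Lang-N\'eron theorem, $m\MW(\varphi)$ has finite index for all $m\ge1$, and $\MW(\varphi)$ is finitely generated if $A$ has no constant part. The latter holds when $X$ is smooth with $q(X)=0$.

Campana asked whether suitable translations along two fibrations of a hyperk\"ahler manifold generate a free group. Following Oguiso, we say that subgroups have {\it essentially no relation} if some finite index subgroups of them generate their free product. He proved:

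\begin{theorem}[{[Og1, Theorem 1.5(1)]}] \label{oguiso}
On a projective hyperk\"ahler manifold, the Mordell-Weil groups of finitely many different holomorphic abelian fibrations, with rational sections and of positive rank, have essentially no relation.
\end{theorem}

The proof takes place in the hyperbolic space given by the Beauville form. There is no such space for a Calabi-Yau manifold or a more general variety, and there the known results concern special families, such as the Wehler manifolds of [CO]. The statement itself fails on a product of K3 surfaces, where translations may commute, and on the cube of an elliptic curve, where they may generate a Heisenberg group. So the general form of Campana's question is:

\begin{question}
Which relations among the Mordell-Weil groups of a variety survive in subgroups of finite index?
\end{question}

We answer this for all non-uniruled varieties.

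\begin{definition}
(1) A {\it factor} of $\varphi$ is the abelian fibration $V\to V/A'$ given by an abelian $k$-subvariety $A'\ne0$ of $A$. We call $\varphi$ {\it simple} if $A$ is simple over $k$.

(2) Two fibrations $\varphi_1,\varphi_2$ are {\it isogenous} if $A_1$ and $A_2$ are isogenous over $K$.

(3) An abelian variety over $K$ is {\it unramified along} $\varphi$ if it has good reduction at every prime divisor of $V$.

(4) Given groups indexed by the vertices of a graph, their {\it graph product} is their free product modulo the relations that groups at adjacent vertices commute.
\end{definition}

By Poincar\'e reducibility, a multiple of $\MW(\varphi)$ lies in the group generated by the Mordell-Weil groups of finitely many simple factors. So it is enough to treat simple fibrations.

\begin{theorem} \label{main}
Let $X$ be non-uniruled, let $\varphi_1,\dots,\varphi_s$ be simple abelian fibrations on $X$, and let $G_i<\MW(\varphi_i)$ be finitely generated. For $I\subset\{1,\dots,s\}$ put $H_I(m)=\langle mG_i\,|\,i\in I\rangle<\Bir X$.

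(1) The condition ``$A_i$ is unramified along $\varphi_j$'' is symmetric in $i,j$, and depends only on the isogeny classes of $\varphi_i$ and $\varphi_j$.

Let $\Gamma$ be the graph whose vertices are the isogeny classes $\beta\subset\{1,\dots,s\}$, two different classes being adjacent when this condition holds. Then, for all sufficiently divisible $m$:

(2) The group $\langle mG_1,\dots,mG_s\rangle$ is the graph product of the $H_\beta(m)$ over $\Gamma$.

(3) Let $I$ be a vertex, or a union of pairwise adjacent vertices. Then there is a finite Galois cover $X'\to X$ with an abelian fibration such that $H_I(m)$ lifts isomorphically to a group of affine automorphisms of its generic fibre.

(4) Every element of $\langle mG_1,\dots,mG_s\rangle$ which is not conjugate into a subgroup as in (3) has first dynamical degree $>1$.
\end{theorem}

If no two of the $\varphi_i$ are isogenous, the group in (2) is a right-angled Artin group. This is the analogue of Koberda's theorem on powers of Dehn twists [Ko]. Any further relation comes from an isogeny class with several members. By (3), those members lie in one fibration whose fibres are finite quotients of abelian varieties.

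For the question in its original form we obtain:

\begin{theorem} \label{two}
Let $X$ be non-uniruled.

(1) Let $f$ and $g$ be translations along any two abelian fibrations on $X$. Then, for some $m\geq1$, the group $\langle f^m,g^m\rangle$ is free of rank two or nilpotent.

(2) Let $\varphi_1,\dots,\varphi_s$ ($s\ge2$) be abelian fibrations with infinite Mordell-Weil groups, such that each $A_i$ has Picard number one over $k_i$. Then the $\MW(\varphi_i)$ have essentially no relation if and only if, for $i\neq j$, no element of infinite order of $\MW(\varphi_i)$ preserves $\varphi_j$.

(3) Assertion (2) becomes false if the $A_i$ are only assumed to be simple.
\end{theorem}

Assertion (2) applies to all elliptic fibrations. It also contains Theorem (\ref{oguiso}). Indeed, the Picard number is one there by [Og2], and a map preserving two fibrations fixes a class of positive Beauville square, so it has finite order.

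The last result allows uniruled varieties, and so applies to the Cremona groups.

\begin{theorem} \label{all}
Let $\varphi_1,\dots,\varphi_s$ ($s\ge2$) be abelian fibrations on an arbitrary variety $X$. Assume that, for $i\ne j$, no non-zero abelian subvariety of $A_i$ is unramified along a factor of $\varphi_j$. Then the $\MW(\varphi_i)$ have essentially no relation.
\end{theorem}

The proofs use the N\'eron-Tate height in place of the Beauville form. A large translation by $y$ adds to a divisor class a term $M_y$ which is quadratic in $y$. The main point is to show that $M_y$ is ample on the fibres of every non-adjacent fibration, for all {\it real} $y\neq0$. A ping-pong argument, in the tradition of [Ti], [Og1] and [Ko], then concludes. The method gives no explicit bound on $m$.

We use the quasi-minimal models of Prokhorov and Shramov [PS], so no conjecture of the minimal model program is needed. We also use the formula of Gauthier and Vigny [GV] for the height in terms of the Betti form. Betti maps and Kummer structures appear in the study of finite orbits of translations in [CD], [AC] and [DT]. The use of Liouville's theorem and of invariant divisors of bad reduction, in Lemma (\ref{const}) and Proposition (\ref{sym}), also appears in Dolce and Tropeano [DT].

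\section{Proof of Theorem (\ref{main})}

{\bf 1.} We begin with the ping-pong argument. Two different, non-adjacent vertices of a graph are called {\it distant}. A word $g_1\cdots g_n$ with $1\ne g_t\in H_{\beta_t}$ is {\it reduced} if between any two letters with the same vertex there is a letter with a distant vertex. Every element of a graph product is represented by a reduced word [Gr].

Let $\Gamma_0$ be a finite graph in which every vertex is distant from some vertex. Let $N$ be a finite dimensional real vector space with a norm $\Vert\cdot\Vert$. Let a group act on the right on a set $S$, and let a map $S\to N$ be given. We write $L$ both for an element of $S$ and for its image. For each vertex $\beta$, let $|\cdot|_\beta$ be a seminorm on $N$, and let $\delta_\beta:N\to\R$ be superadditive and positively homogeneous, with
$$|\delta_\beta(L)|\le |L|_\beta\le\Vert L\Vert\quad(L\in N)\,,\qquad \delta_\beta(L)\geq0\quad(L\in S)\,.$$
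Fix $L_0\in S$, and assume that $d_0:=\min_\beta\delta_\beta(L_0)>0$.

\begin{theorem}\label{pp}
For each $\kappa_0>0$ there are $\kappa,\eta>0$ with the following property. Let $H_\beta$ be subgroups such that, for $1\neq g\in H_\beta$ and $L\in S$, the vector $\Xi=Lg-L\in N$ satisfies:

(a) $|\Xi|_\gamma=0$ if $\gamma$ is adjacent to $\beta$;

(b) if $\gamma$ is distant from $\beta$ and $0<|L|_\beta\le\kappa\delta_\beta(L)$, then
$$\Vert\Xi\Vert\le\kappa_0\delta_\gamma(\Xi)\quad{\rm and}\quad |L|_\beta\le\eta\,\delta_\gamma(\Xi)\,.$$
Then $\max_\gamma|L_0w|_\gamma\ge2^q\Vert L_0\Vert$ for every reduced word $w$ in which some vertex occurs $q\geq1$ times.
\end{theorem}

\begin{proof}
Call $L$ {\it $\beta$-balanced} if $0<|L|_\beta\le\kappa\delta_\beta(L)$. Choose $\kappa\ge\kappa_0+1$ so that $L_0$ is balanced for all $\beta$. Choose $\eta\le1/2$ with $\eta(\eta+\kappa_0)\le1$ and $2\eta\Vert L_0\Vert\le d_0$. For $w=g_1\cdots g_n$ put
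$$L_t=L_{t-1}g_t\,,\qquad\Xi_t=L_t-L_{t-1}\,,\qquad d_t=\delta_{\beta_t}(L_{t-1})\,.$$

We show by induction on $t$ that $L_{t-1}$ is $\beta_t$-balanced. By (a), (b) and the induction hypothesis, we have for $p<t$ and $\gamma\ne\beta_p$
\begin{equation}\label{mono}
\delta_\gamma(L_p)\ge\delta_\gamma(L_{p-1})+\delta_\gamma(\Xi_p)\,,\qquad\delta_\gamma(\Xi_p)\ge0\,.
\end{equation}
Now let $\gamma=\beta_t$. Let $r<t$ be the last index with $\beta_r=\gamma$, or $r=0$ if there is none. With $\Sigma=\sum_{r<p<t}\delta_\gamma(\Xi_p)$ we get
$$\delta_\gamma(L_{t-1})\ge\delta_\gamma(L_r)+\Sigma\,,\qquad|L_{t-1}|_\gamma\le|L_r|_\gamma+\kappa_0\Sigma\,.$$
This settles the case $r=0$. If $r>0$, let $p>r$ be the first index for which $\beta=\beta_p$ is distant from $\gamma$. Then $p<t$, as $w$ is reduced. By \eqref{mono} and (b),
$$\delta_\beta(\Xi_r)\le d_p\le\eta\,\delta_\gamma(\Xi_p)\le\eta\Sigma\,.$$
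Hence $|L_r|_\gamma\le|L_{r-1}|_\gamma+\Vert\Xi_r\Vert\le(\eta+\kappa_0)\delta_\beta(\Xi_r)\le\Sigma$, and
$$0<d_r\le\eta\,\delta_\beta(\Xi_r)\le\eta^2\Sigma\le\eta^2d_t\,.$$
This completes the induction. It also shows that $\max_{t\ge1} d_t\ge\eta^{2-2q}d_0$.

Choose $t\ge1$ with $d_t$ maximal, and $\gamma$ distant from $\beta_t$. Then $\delta_\gamma(L_t)\geq d_t/\eta$. By \eqref{mono} and maximality, $\gamma$ does not occur after $t$. So $\delta_\gamma(L_n)\ge\eta^{1-2q}d_0\ge2^q\Vert L_0\Vert$.
\end{proof}

Condition (b) will always be checked as follows.

\begin{lemma}\label{check}
For each $\beta$, let $Y_\beta$ be a Euclidean space with a quadratic map $z\mapsto M_z\in N$, such that $\delta_\gamma(M_z)>0$ for $z\neq0$ and $\gamma$ distant from $\beta$. Let $H_\beta(m)$ be a sequence of subgroups with maps $g\mapsto y_g\in Y_\beta$, such that $\inf_{g\neq1}\Vert y_g\Vert\to\infty$ as $m\to\infty$. Assume that for $g\in H_\beta(m)$ and $L\in S$ with $\delta_\beta(L)>0$ there is $z\in Y_\beta$ with
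\begin{equation}\label{exp}
\Vert z\Vert^2\ge\delta_\beta(L)\Vert y_g\Vert^2\,,\qquad\Vert Lg-L-M_z\Vert\le c\,|L|_\beta(1+\Vert y_g\Vert)\,,
\end{equation}
where $c$ is a fixed constant. Then there is $\kappa_0$ such that, for any $\kappa$ and $\eta$, condition (b) holds for large $m$.
\end{lemma}

\begin{proof}
By compactness there are $\epsilon,c_1>0$ with $\delta_\gamma(M_z)\geq2\epsilon\Vert z\Vert^2$ and $\Vert M_z\Vert\le c_1\Vert z\Vert^2$. For $\beta$-balanced $L$ we have $|L|_\beta\le\kappa\Vert z\Vert^2/\Vert y_g\Vert^2$. So both $|L|_\beta$ and $\Vert\Xi-M_z\Vert$ are $o(\Vert z\Vert^2)$, uniformly as $m\to\infty$. Take $\kappa_0=2c_1/\epsilon$.
\end{proof}

{\bf 2.} In this paragraph we compute the action of translations on divisors. Let $X$ be normal and $\Q$-factorial of dimension $d$, and let $N=N^1(X)_\R$. By the Hodge index theorem, the linear forms $L\mapsto L\cdot P^{d-1}$, with $P$ ample, span the dual of $N$. Each $P$ defines a product formula on $K$, hence heights. For the facts on heights see [La, Chapters 5, 6]. We also use Chow's theorem that abelian subvarieties and homomorphisms do not change under a regular field extension.

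Let $J$ be an abelian variety over $K$, and let $NS(J)$ be the group of symmetric $K$-homomorphisms $J\to\hat J$. Embed $J$ in a projective space by a symmetric line bundle of class $\ell$. A point $y\in J(K)$ then gives a rational map from $X$ to a projective space. Let $D(y)\in N$ be the pull-back of a hyperplane. As $D(y)\cdot P^{d-1}$ is the naive height, the limit
$$M_{\ell,y}=\lim_{n\to\infty}D(ny)/n^2\in N$$
exists, and $M_{\ell,y}\cdot P^{d-1}$ is the N\'eron-Tate height. So $M_{\ell,y}$ extends to a map which is linear in $\ell\in NS(J)_\R$ and quadratic in $y\in J(K)_\R$. It is pseudo-effective for nef $\ell$, and $M_{u^*\ell,y}=M_{\ell,uy}$ for $u\in\End(J)_\R$.

Fix a polarization $\ell_0$ and an ample $P$. Put $M_y=M_{\ell_0,y}$ and $\Vert y\Vert^2=M_y\cdot P^{d-1}$. If $J$ has no constant part, then $J(K)$ is finitely generated and this is a Euclidean norm. Let $\delta(\ell)$ be the largest $t$ such that $\ell-t\ell_0$ is nef. An ample $\ell$ is of the form $u^*\ell_0$ with $u\in\End(J)_\R$, and then
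\begin{equation}\label{root}
M_{\ell,y}=M_{uy}\,,\qquad\Vert uy\Vert^2\ge\delta(\ell)\Vert y\Vert^2\,.
\end{equation}

A {\it Kummer fibration} $\psi$ on $X$ consists of a finite Galois extension $K'/K$, with group $\Delta$, and a $\Delta$-stable abelian fibration $k'\subset K'$. Let $V$ and $A^0$ be its torsor and its abelian variety over $k'$, and let $X'$ be the normalization of $X$ in $K'$. Abelian fibrations are the case $K'=K$.

The group $\Delta$ acts semilinearly on $V$ and on $A^0$. Its diagonal action on $A^0\times_{k'}K'$ defines by descent an abelian variety $A_\psi$ over $K$. Endomorphisms, N\'eron-Severi classes and abelian subvarieties of $A_\psi$ are the $\Delta$-invariant ones of $A^0$.

Let $T$ be the group of $k'$-automorphisms of $V$ which commute with $\Delta$. It maps to $\Bir X$ with kernel $T\cap\Delta$. An element $g\in T$ has a linear part $g_*\in{\rm Aut}(A_\psi)$. If $x\in V(K')$ is the generic point, then $g$ is determined by
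$$y_g:=g(x)-x\in A_\psi(K)\,,\qquad{\rm and}\qquad y_{gh}=y_g+g_*y_h\,.$$

Consider the condition:

\smallskip
(E) {\it Every prime divisor of $V$ is a prime divisor of $X'$, unramified over $X$.}
\smallskip

\noindent Under (E), a divisor $L$ on $X$ pulls back to a divisor $L|_V$ on $V$. Taking classes gives a linear map $\ell_\psi:N\to NS(A_\psi)_\R$. It sends pseudo-effective classes to nef classes, and ample classes to big, hence ample, classes. Since no divisor is contracted, $\ell_\psi(M_y)$ is the class $M_y$ formed on $V$ instead of $X$.

For the rest of this paragraph, let $X$ be non-uniruled. By [PS, Section 4] we may take $X$ to be a {\it quasi-minimal model}. Then $X$ is $\Q$-factorial and terminal, $K_X$ is pseudo-effective, and every birational self-map is an isomorphism in codimension one. So $\Bir X$ acts linearly on $N$ and preserves a lattice, and $T$ permutes the prime divisors of $X'$.

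\begin{lemma}\label{basic}
(1) Every Kummer fibration on $X$ satisfies (E).

(2) A prime divisor of $X'$ which is not a prime divisor of $V$ has a finite $T$-orbit.

(3) Let $\varphi$ be an abelian fibration. A subgroup of $\Bir X$ whose elements satisfy $\ell_\varphi\circ g^*=\ell_\varphi$ preserves $\varphi$. In particular, a divisible subgroup preserves every abelian fibration.
\end{lemma}

\begin{proof}
(1) We have $0\sim K_V=K_X|_V+R$. As $X$ is terminal, $R$ is effective and contains all contracted and all ramified divisors. As $K_X|_V$ is pseudo-effective, $R=0$.

(2) If the divisor is a zero of some $0\neq t\in k'$, then so are its images under $T$. Otherwise its valuation is trivial on $k'$, and its centre on $V$ has codimension at least two. Only finitely many prime divisors of $X'$ are of this kind.

(3) Let $L$ be the divisor of zeros of $0\ne t\in k$. Then $(g^*L)|_V$ is effective and numerically trivial, hence zero. So $g^*t\in k$. Finally, a divisible group acts trivially on a lattice, because ${\rm GL}_n(\Z)$ is residually finite.
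\end{proof}

\begin{proposition}\label{expansion}
Let $\Lambda<A_\psi(K)$ be finitely generated, and fix any norm on $\Lambda_\R$. There is $c$ such that, for all $L\in N$ and all $g\in T$ with $y_g\in\Lambda$,
$$\Vert g^*L-L-M_{\ell_\psi(L),y_g}\Vert\le c\,\Vert L\Vert(1+\Vert y_g\Vert)\,.$$
\end{proposition}

\begin{proof}
By linearity we may fix a divisor $L$ and intersect with a fixed $P^{d-1}$. Let $L'$ be the pull-back of $L$ to $X'$. Take a smooth projective model of $K'$ with generic fibre $V$, and let $\bar L$ be the closure of $L|_V$ in it.

For a prime divisor $D$ of $X'$, compare the orders of $L'$ and $\bar L$ along $D$. They differ for only finitely many $D$, and none of these is a prime divisor of $V$. So these $D$ have finite $T$-orbits. Therefore $g^*L'-g^*\bar L$, as a divisor on $X'$, takes only finitely many values for $g\in T$.

Now the normalized degree of $g^*\bar L$ is the value at $g(x)=x+y_g$ of a Weil height on $V(K')$ attached to $L|_V$. By N\'eron and Tate, it is the sum of $M_{\ell_\psi(L),y_g}\cdot P^{d-1}$, an additive function of $y_g$, and a bounded function.
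\end{proof}

{\bf 3.} Next we study fibrations which are unramified along each other.

\begin{lemma}\label{const}
Let $J$ be a polarized abelian variety over $K$, unramified along $\varphi$. Let $K'\supset K(J[3])$ be a finite extension of $K$, unramified at the prime divisors of $V$. Then the algebraic closure $k'$ of $k$ in $K'$ is an abelian fibration of $K'$, whose torsor $V'$ is \'etale over $V$. The moduli point of $J_{K'}$, with a level three structure, is $k'$-rational.
\end{lemma}

\begin{proof}
The first assertion follows from purity of the branch locus and the Serre-Lang theorem. The field $\overline{k'}$ is isomorphic to $\C$, so we may view $V'_{\overline{k'}}$ as a complex torus. Outside codimension two, $J$ extends to an abelian scheme on it. The period map sends the complement of a codimension two subset of $\C^n$ to a bounded domain. So it is constant.
\end{proof}

Note that $K'=K(J[3])$ is allowed here, by good reduction. In the rest of this paragraph $X$ is again quasi-minimal.

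\begin{proposition}\label{sym}
Let $\varphi_1,\varphi_2$ be any abelian fibrations on $X$. If $A_1$ is unramified along $\varphi_2$, then $A_2$ is unramified along $\varphi_1$.
\end{proposition}

\begin{proof}
$A_1$ is also unramified along $\varphi_1$, being defined over $k_1$. So Lemma (\ref{const}), applied to $K'=K(A_1[3])$, gives two abelian fibrations $\varphi_i'$ of $K'$, with data $k_i',V_i',A_i'$. Put $k'=k_1'\cap k_2'$. The moduli space is fine, so $A_1\times k_1'=A_1^0\times_{k'}k_1'$ for an abelian variety $A_1^0$ over $k'$.

Let $Z$ be a variety over $\overline{k'}\simeq\C$ with function field $K'\otimes_{k'}\overline{k'}$. It is non-uniruled, as $X$ is. Through an isogeny $A_1\times k_1'\to A_1'$, the divisible group $A_1^0(\overline{k'})$ acts birationally on $Z$, by a Zariski dense set of translations along $\varphi_1'$. By Lemma (\ref{basic})(3) it preserves $\varphi_2'$. So it permutes the finitely many prime divisors of $V_1'\otimes_{k'}\overline{k'}$ at which $A_2'$ has bad reduction. Being divisible, it fixes each of them. But no prime divisor is invariant under a dense set of translations, so there are none.

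Good reduction is not affected by isogenies or unramified extensions, and the result follows.
\end{proof}

The condition in Theorem (\ref{main})(1) depends only on the $K$-isogeny class of $A_i$. By symmetry the same holds for $A_j$. This proves (1). The condition also holds when $\varphi_i$ and $\varphi_j$ are isogenous. We call $I$ a {\it clique} if it holds for all $i,j\in I$.

\begin{proposition}\label{clique}
A clique $I$ determines a Kummer fibration, with abelian variety $A_I$ over $K$, and there are $n\ge1$ and homomorphisms $\iota_i:A_i\to A_I$ ($i\in I$) over $K$, such that:

(1) The $\iota_i$ have finite kernels, and their images $F_i$ generate $A_I$. The generic fibre $V_i'$ of $V\to V/F_i$ is \'etale over $V_i$.

(2) For $s\in\MW(\varphi_i)$, the map $\tilde t_s:x\mapsto x+\iota_i(s)$ is a translation of $V_i'$. It belongs to $T$ and lifts $t_{ns}$.

(3) An element of $\Delta$ which fixes $k'$ and has trivial linear part is trivial.
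\end{proposition}

\begin{proof}
Let $K'=K(A_i[3]\,|\,i\in I)$. As in the last proof, we get abelian fibrations $\varphi_i'$ of $K'$, the field $k'=\bigcap k_i'$, models $A_i^0$ of the $A_i$ over $k'$, and a non-uniruled variety $Z$. Choose $n$ so that multiplication by $n$ on each $A_i\times k_i'$ factors through the natural isogeny $A_i'\to A_i\times k_i'$. This gives $\Delta$-equivariant isogenies $A_i\times k_i'\to A_i'$. Through them $A_i^0$ acts rationally on $K'/k'$, with field of invariants $k_i'$.

These actions commute. Indeed, $A_i^0(\overline{k'})$ preserves $\varphi_j'$ on $Z$, so it acts semilinearly on $A_j'$ by conjugation. Being a quotient of $A_j^0$ by a finite subgroup, $A_j'$ comes from an abelian variety over $\overline{k'}$. So the action is given by a homomorphism to the automorphism group of that abelian variety. This group is residually finite and $A_i^0(\overline{k'})$ is divisible, so the homomorphism is trivial.

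Thus $\prod A_i^0$ acts rationally, with field of invariants $k'$. By Rosenlicht's theorem, $K'$ is the function field of a torsor $V$ under a quotient $A^0$ of this product. This is the required Kummer fibration. The maps $A_i^0\to A^0$ are equivariant for the descent data over $K'$, so they give the $\iota_i$. Now (1) and (2) hold by construction, since a birational self-map of $V$ is an automorphism.

Let $\sigma\in\Delta$ fix $k'$. It acts on $A_i(K')=A_i^0(K')$ by its action on coordinates, followed by an automorphism $\alpha_i$ of $A_i^0$. We have $\iota_i\alpha_i=\sigma_*\iota_i$. If $\sigma_*=1$, then $\alpha_i=1$. As $A_i^0[3]$ is $k'$-rational, $\sigma$ then fixes every $A_i[3]$. This proves (3).
\end{proof}

We write $\ell_I:N\to NS(A_I)_\R$ for the map attached to this Kummer fibration. Let $\Lambda_I\subset A_I(K)$ be the $\End(A_I)$-module generated by the $\iota_i(G_i)$. It is a finitely generated group.

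\begin{lemma}\label{lift}
Let $I$ be a clique and let $m$ be sufficiently divisible.

(1) $H_I(m)$ lifts isomorphically to a subgroup of $T$. For its elements, $y_g$ lies in the torsion free group $(m/n)\Lambda_I$.

(2) If $\beta$ runs over different vertices contained in $I$, $g_\beta\in H_\beta(m)$ and $\prod g_\beta=1$, then all $g_\beta=1$.
\end{lemma}

\begin{proof}
Consider the group generated by the $\tilde t_s$ with $s\in(m/n)G_i$. The formula for $y_{gh}$ gives the assertion on $y_g$. The linear part of $\tilde t_s$ is $1+a_s$, with $a_s$ additive in $s$. So all linear parts are congruent to $1$ modulo $3$ when $3n$ divides $m$. Such an automorphism of finite order is trivial. By Proposition (\ref{clique})(3), the group meets $\Delta$ trivially. This proves (1).

In (2), the $y_{g_\beta}$ lie in different isotypic components of $A_I$, and these components are stable under $\End(A_I)$. So the formula for $y_{gh}$ shows that each $y_{g_\beta}$ is torsion, hence zero.
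\end{proof}

In particular, Theorem (\ref{main})(3) is proved.

\begin{lemma}\label{commute}
There is $m_1$ such that, for adjacent vertices $\beta$ and $\gamma$, the groups $H_\beta(m_1)$ and $H_\gamma(m_1)$ commute, and $H_\gamma(m_1)$ acts trivially on $N/N_\beta$, where
$$N_\beta:=\{L\in N\,|\,\ell_\beta(L)=0\,,\ g^*L=L\ {\rm for\ all}\ g\in H_\beta(m_1)\}\,.$$
\end{lemma}

\begin{proof}
Let $i\in\beta$ and $j\in\gamma$, and use the Kummer fibration of $\{i,j\}$. For $s\in\MW(\varphi_j)$, the endomorphism $a_s$ has image in $F_j$ and kills $F_j$. It also kills $F_i$, as there is no non-zero $K$-homomorphism $F_i\to F_j$. So $\tilde t_s$ is the translation of $V$ by a $k'$-point $p$ of $F_j$. The same holds with $i$ and $j$ exchanged. Hence $n\MW(\varphi_i)$ and $n\MW(\varphi_j)$ commute.

Let $h=t_{ns}$, and let $L$ be a divisor on $X$. The class of $h^*L-L$ on $V_i'$ is the image of $p$ under the $K$-homomorphism $F_j\to\hat F_i$ defined by $L|_V$. This homomorphism is zero. Taking the norm, we see that $(h^*L-L)|_{V_i}$ is torsion in ${\rm Pic}\,V_i$. This has two consequences.

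First, $h^*L-L$ lies in the subspace of $N$ spanned by the prime divisors which are not prime divisors of $V_i$. By Lemma (\ref{basic})(2), a finite index subgroup of $\MW(\varphi_i)$ fixes this subspace pointwise.

Second, for each $i\in\beta$, the restriction of $\ell_\beta(h^*L)$ to $F_i\subset A_\beta$ is independent of $h$. If $L$ is effective, the classes $\ell_\beta(h^*L)$ are nef and integral. As the $F_i$ generate $A_\beta$, these classes are bounded, hence finite in number. So a finite index subgroup of $\MW(\varphi_j)$ satisfies $\ell_\beta\circ h^*=\ell_\beta$.

Together these give $h^*L-L\in N_\beta$ for $h\in m_1G_j$ and a suitable $m_1$.
\end{proof}

{\bf 4.} In this paragraph we prove the positivity required in Lemma (\ref{check}).

\begin{lemma}\label{betti}
Let $F\neq0$ be a complex abelian variety, let $J$ be a polarized abelian variety over $\C(F)$, and let $0\neq y\in J(\C(F))_\R$. Let $U\subset{\rm Lie}\,F$ be the kernel of the Hermitian form $M_y\in NS(F)_\R$. Assume that $U$ is not tangent to any proper abelian subvariety. Then some non-zero abelian subvariety of $J$ has good reduction at every prime divisor of $F$.
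\end{lemma}

\begin{proof}
We may assume that $J$ has no constant part, so that $M_y\ne0$. Write $y=\sum r_iy_i$ with $r_i\in\R$. Let $F^\circ$ be a Zariski open set over which $J$ is an abelian scheme and the $y_i$ are sections. Let $\mathbf H$ be the local system $H_1(J_t,\R)$, with Riemann form $E$.

Locally, $y_i$ is given by its Betti coordinate $b_i$. This is a real analytic function with values in $\mathbf H$, defined up to an integral constant. Put $b=\sum r_ib_i$. Then $db$ is a global $\mathbf H$-valued $1$-form, and it is $\C$-linear for the complex structure of $\mathbf H_t={\rm Lie}\,J_t$. So $\omega=E(db,db)$ is a semipositive $(1,1)$-form, with the same kernel as $db$.

Let $e=\dim F$, and let $\theta$ be the translation invariant form in an ample class. The height formula [GV, Theorem B], applied to multiplication by two on $J$, reads
$$\int_{F^\circ}\omega\wedge\theta^{e-1}=M_y\cdot\theta^{e-1}\,.$$
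It holds for real $y$, since both sides are quadratic. Thus the average $\bar\omega$ of $\omega$ over $F$ is finite, and ${\rm tr}_\theta\,\bar\omega={\rm tr}_\theta M_y$. By continuity this holds for all real ample $\theta$. Take $\theta=M_y+\epsilon\theta_0$, with $\theta_0$ ample. For $0\ne\xi\in U$ we get
$$\bar\omega(\xi,i\xi)\le e\,\epsilon\,\theta_0(\xi,i\xi)\,.$$
Letting $\epsilon\to0$, we conclude that $db(\xi)=0$ on $F^\circ$. On the other hand $db\ne0$, because $M_y\neq0$.

The span of the values of $db$ on a small ball does not depend on the ball, by analyticity. So it defines a non-zero local subsystem $\mathbf W\subset\mathbf H$. Let $D$ be a prime divisor in $F\setminus F^\circ$. Its stabilizer is a proper algebraic subgroup, so some $\xi\in U$ is transversal to $D$ at a general point. Near this point, $F^\circ$ is a product of a ball with a punctured disc in the direction $\xi$, and $b$ is constant along these discs. Hence the local monodromy around $D$ fixes the values of $db$, that is, it is trivial on $\mathbf W$.

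Consequently the subspace $\mathbf H'\subset H_1(J_t,\Q)$, fixed by all conjugates of all local monodromies, is non-zero. The monodromy acts on $\mathbf H'$ through the abelian group $\pi_1(F)$. The connected algebraic monodromy group is semisimple [De, 4.2.9], so this action has finite image. Thus $\mathbf H'$ is the space of invariants of a finite index subgroup of $\pi_1(F^\circ)$. By the theorem of the fixed part [De, 4.1.2], it is a subvariation of Hodge structure. It defines an abelian subvariety of $J$, which has good reduction at every $D$ by the N\'eron-Ogg-Shafarevich criterion.
\end{proof}

\begin{proposition}\label{degenerate}
Let $X$ be any normal $\Q$-factorial variety, and let $\psi$ be a Kummer fibration satisfying (E). Let $J$ be a polarized abelian variety over $K$ and $0\ne y\in J(K)_\R$. If $\ell_\psi(M_y)$ is not ample, then there are non-zero abelian $K$-subvarieties $F\subset A_\psi$ and $J_0\subset J$ such that $J_0$ has good reduction at every prime divisor of the generic fibre of $V\to V/F$.
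\end{proposition}

\begin{proof}
By means of a polarization, the nef class $\ell_\psi(M_y)$ is a semipositive element of $\End(A_\psi)_\R$. The projector $\pi\neq0$ onto its kernel is a polynomial in it. Write $\pi=\sum r_i\pi_i$, with $\pi_i\in\End(A_\psi)$ and with real numbers $r_i$ linearly independent over $\Q$. Put $F=\sum\pi_i(A_\psi)$.

View the geometric generic fibre of $V\to V/F$ as a complex abelian variety, with function field $\tilde K$. The class $M_y$ formed on it is the restriction of $\ell_\psi(M_y)$, so its kernel contains the image of $\pi$. A rational subspace of homology whose real span contains this image contains the image of every $\pi_i$. So Lemma (\ref{betti}) applies.

Hence the largest abelian subvariety of $J_{\tilde K}$ with good reduction at all prime divisors of this fibre is non-zero. The extension $\tilde K/K$ is Galois, and its group permutes these prime divisors. So this subvariety descends to $K$.
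\end{proof}

\begin{proposition}\label{ample}
Let $X$ be quasi-minimal, and let $\beta,\gamma$ be distant vertices of $\Gamma$. Then $\ell_\gamma(M_y)$ is ample for all $0\ne y\in A_\beta(K)_\R$.
\end{proposition}

\begin{proof}
Suppose not, and apply Proposition (\ref{degenerate}) to $J=A_\beta$ and the Kummer fibration of $\gamma$. Let $i\in\beta$ and $j\in\gamma$. Then $J_0$ is isogenous to a power of $A_i$, and $F$ to a power of $A_j$. If $F=A_\gamma$, then $A_i$ has good reduction at all prime divisors of $V$, hence of $V_j'$, hence of $V_j$. This contradicts the assumption.

So $F\neq A_\gamma$. We claim that $\Delta$ acts faithfully on $k''=k'(V/F)$. An element $\sigma$ which fixes $k''$ has trivial linear part on $A^0/F$. As $A_\gamma$ is isotypic, there is a $K$-homomorphism with finite kernel from $A_\gamma$ to a power of $A_\gamma/F$. It commutes with $\sigma_*$, so $\sigma_*=1$. Then $\sigma=1$ by Proposition (\ref{clique})(3).

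By Galois descent, $(k'')^\Delta\subset K$ is therefore an abelian fibration on $X$, whose abelian variety becomes $F$ over $K$. The variety $A_i$ is unramified along it. By Proposition (\ref{sym}), $F$ is unramified along $\varphi_i$, and hence so is $A_j$. This is again a contradiction.
\end{proof}

{\bf 5.} We can now prove (2) and (4) of Theorem (\ref{main}).

Let $X$ be quasi-minimal. Let $\Gamma_0\subset\Gamma$ be the full subgraph on the vertices that are distant from some vertex. For $\beta\in\Gamma_0$, the variety $A_\beta$ has no constant part, because a constant abelian variety is unramified along every fibration. So $Y_\beta=A_\beta(K)_\R$ is a Euclidean space.

Let $S\subset N$ be the cone of effective classes, with the action $Lg=g^*L$, and let $L_0$ be ample. Put $\delta_\beta(L)=\delta(\ell_\beta(L))$, and let $|L|_\beta$ be the distance from $L$ to $N_\beta$. After scaling the norm of $N$, we are in the setting of paragraph 1.

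Condition (a) is Lemma (\ref{commute}). For (b) we check the assumptions of Lemma (\ref{check}). The positivity is Proposition (\ref{ample}). By Lemma (\ref{lift})(1), the least $\Vert y_g\Vert$ with $1\neq g\in H_\beta(m)$ tends to infinity with $m$. The vector estimated in Proposition (\ref{expansion}) is linear in $L$ and vanishes on $N_\beta$, so we may replace $\Vert L\Vert$ there by $|L|_\beta$. Together with \eqref{root}, this gives \eqref{exp}. So Theorem (\ref{pp}) applies to the $H_\beta(m)$ for all sufficiently divisible $m$.

By Lemma (\ref{commute}), the graph product maps onto $\langle mG_1,\dots,mG_s\rangle$. Write an element of it as $wz$, where $w$ is a reduced word over $\Gamma_0$, and $z$ has at most one letter from each of the other vertices. Those vertices are adjacent to all others, so $z$ does not change any $|\cdot|_\gamma$. If $w$ is not empty, then $L_0wz\ne L_0$ by Theorem (\ref{pp}). If $w$ is empty and $z$ is not, then $z\neq1$ in $\Bir X$ by Lemma (\ref{lift})(2). This proves (2).

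For (4), replace the element by a conjugate $g$ of minimal length. Join two vertices occurring in $g$ when they are distant. By assumption, some connected component has at least two vertices. The letters of $g$ in this component form a word all of whose powers are reduced. So some vertex of $\Gamma_0$ occurs at least $q$ times in a reduced word for $g^q$. By Theorem (\ref{pp}), the spectral radius of $g^*$ on $N$ is at least two. As $g$ is an isomorphism in codimension one, this radius is the first dynamical degree. \qed

\section{Proof of Theorem (\ref{two})}

We take $X$ to be quasi-minimal.

{\bf 1.} We prove (1). We may assume that $f$ and $g$ have infinite order. Split the two abelian varieties, up to isogeny, into simple subvarieties. After taking powers, $f$ and $g$ are products of translations of infinite order along the corresponding simple factors. Apply Theorem (\ref{main}) to the cyclic groups generated by these translations. The factors of one fibration form a clique, since their abelian varieties are defined over its base.

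Suppose that a vertex $\beta$ of $f$ is distant from a vertex $\gamma$ of $g$. The retraction of the graph product onto $H_\beta(m)*H_\gamma(m)$ sends $f^m$ and $g^m$ to elements of infinite order of the two free factors. So $\langle f^m,g^m\rangle$ is free of rank two.

Otherwise all the factors form a clique $I$. After taking powers, Lemma (\ref{lift}) lets us view $f$ and $g$ as affine automorphisms of the torsor $V$ of $I$. Let $L$ be ample. Proposition (\ref{expansion}), applied to the original fibration of $f$, gives $\Vert(f^q)^*L\Vert=O(q^2)$. Since $\ell_I((f^q)^*L)=(f_*^q)^*\ell_I(L)$ and $\ell_I(L)$ is ample, we get $\Vert f_*^q\Vert=O(q)$. The same holds for $g$. By Kronecker's theorem, after taking powers again,
$$f_*=1+a\,,\qquad g_*=1+b\,,\qquad a^2=b^2=0\,.$$

If $ab$ is nilpotent, then all long products of $a$ and $b$ vanish, and the affine group $\langle f,g\rangle$ is nilpotent. If not, let $v$ be an eigenvector of $ab$ on the complex first homology, with eigenvalue $\rho\neq0$. The plane with basis $v,bv$ is invariant, and $f_*^m,g_*^m$ act on it by
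$$\begin{pmatrix}1&m\rho\\0&1\end{pmatrix}\,,\qquad\begin{pmatrix}1&0\\m&1\end{pmatrix}\,.$$
By the classical ping-pong on $\mathbf P^1$, these matrices generate a free group of rank two when $m^2|\rho|\ge4$.

{\bf 2.} We prove (2). An element of infinite order of $\MW(\varphi_i)$ which preserves $\varphi_j$ normalizes each of the non-trivial groups $m\MW(\varphi_j)$. So do its powers, and this cannot happen in a free product. So the condition is necessary.

Assume the condition. By Lemma (\ref{basic})(3), no $A_i$ has a constant part. Thus $\MW(\varphi_i)$ is finitely generated and $Y_i=\MW(\varphi_i)_\R$ is Euclidean. Write $\ell_j=\ell_{\varphi_j}$. We claim that $\ell_j(M_y)$ is ample for $0\ne y\in Y_i$ and $j\neq i$.

Otherwise this class is zero, as the Picard number is one. So $y$ has height zero over the function field of the geometric generic fibre of $\varphi_j$. By the Lang-N\'eron theorem, the kernel of this height is a rational subspace of $Y_i$. Hence $\ell_j(M_s)=0$ for some $s\in\MW(\varphi_i)$ of infinite order. By Proposition (\ref{expansion}), the powers of $t_s^*$ grow polynomially. So we may assume that $t_s^*$ is unipotent, after replacing $s$ by a multiple.

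For effective $L$, the class $\ell_j(t_{qs}^*L)$ is then a polynomial in $q$. It is $O(|q|)$ by Proposition (\ref{expansion}), because $M_{\ell_i(L),s}$ is a multiple of $M_s$. It is also nef for all $q\in\Z$. So it is constant. By Lemma (\ref{basic})(3), $t_s$ preserves $\varphi_j$. This contradiction proves the claim.

Now repeat paragraph 5 of Section 2 for the graph with vertices $1,\dots,s$ and no edges. Take $H_i(m)=m\MW(\varphi_i)$, and let $N_i$ be the space of $\MW(\varphi_i)$-invariant classes in the kernel of $\ell_i$. The element $u$ in \eqref{root} can be taken to be a scalar, so $uy\in Y_i$. Theorem (\ref{pp}) shows that the $H_i(m)$ generate their free product.

{\bf 3.} We prove (3). Let $J$ be an abelian surface whose endomorphism ring is the ring of integers $\mathcal O$ of a real quadratic field. Let $X=(J\times J)/\pm1$. It has canonical singularities and trivial canonical class, so it is not uniruled. The two projections to $J/\pm1$ are simple abelian fibrations. Their Mordell-Weil groups consist of the odd maps $J\to J$, so both are $\mathcal O\oplus J[2]$. The two copies of $\mathcal O$ act by upper and lower unipotent matrices. Thus no element of infinite order of one group preserves the other fibration.

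By a theorem of Vaserstein [Va], the two copies of $m\mathcal O$ generate a finite index subgroup of ${\rm SL}(2,\mathcal O)$ for every $m\ge1$. This subgroup contains a diagonal matrix of infinite order, which normalizes both copies. So no finite index subgroups of the two Mordell-Weil groups generate their free product. \qed

\section{Proof of Theorem (\ref{all})}

{\bf 1.} Take a smooth model $X$ which dominates, for each $i$, a model with generic fibre $V_i$. Then (E) holds for each $\varphi_i$. By assumption no $A_i$ has a constant part, so $\MW(\varphi_i)$ and ${\rm Pic}\,V_i$ are finitely generated. Put $Y_i=\MW(\varphi_i)_\R$ and $\ell_i=\ell_{\varphi_i}$. By Proposition (\ref{degenerate}) and the assumption, $\ell_j(M_y)$ is ample for $0\neq y\in Y_i$ and $j\ne i$.

The group $\Bir X$ no longer acts on $N$. Instead let $S$ be the set of divisorial valuations of $K$. We send a valuation to its class in $N$ if it is a divisor on $X$, and to $0$ otherwise. Let $L_0$ be an ample prime divisor. Put $\delta_i(L)=\delta(\ell_i(L))$. Let $|L|_i$ be the distance from $L$ to the span $N_i$ of the prime divisors of $X$ which are not prime divisors of $V_i$. The divisible group ${\rm Pic}^0X$ maps to zero in ${\rm Pic}\,V_i$, so $N/N_i=({\rm Pic}\,V_i)_\R$.

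An element $L\in S$ with $\delta_i(L)>0$ is a prime divisor of $V_i$. In view of \eqref{root}, Lemma (\ref{check}) and Theorem (\ref{pp}), it remains to prove the following. We drop the index $i$, and write $\bar D\in N$ for the class of the closure of a divisor $D$ on $V$.

\begin{proposition}
There are a finite index subgroup $H<\MW(\varphi)$ and a constant $c$ such that, for all $s\in H$ and all prime divisors $D$ of $V$,
$$\Vert\overline{t_s^*D}-\bar D-M_{\ell(\bar D),s}\Vert\le c\,|\bar D|\,(1+\Vert s\Vert)\,.$$
\end{proposition}

{\bf 2.} For $\theta\in K^*$, let $\deg\theta$ be the degree of its divisor of zeros on $V$, for a fixed polarization. Let $\mathcal E$ be the set of prime divisors of $X$ which are not prime divisors of $V$. We first find $H$ and $c$ such that
\begin{equation}\label{izumi}
|{\rm ord}_E(t_s^*\theta)-{\rm ord}_E(\theta)|\le c\deg\theta\qquad(E\in\mathcal E\,,\ s\in H)\,,
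\end{equation}
and such that the left side vanishes for all $E$ outside a fixed finite set.

All but finitely many $E\in\mathcal E$ are inverse images of prime divisors of the base, over whose generic points $V$ extends to a torsor under an abelian scheme. These are fixed by all $t_s$. Let $E$ be one of the others. Since $\deg t_s^*\theta=\deg\theta$, it suffices to find a valuation $v$, fixed by a finite index subgroup, with
$$|{\rm ord}_E(\theta)-v(\theta)|\le c\deg\theta\qquad(\theta\in K^*)\,.$$

If ${\rm ord}_E$ is trivial on $k$, take the trivial valuation. By Izumi's inequality, the order along $E$ of an effective divisor on $V$ is bounded by a constant times its multiplicity at the centre of $E$. That multiplicity is bounded by a constant times the degree.

Otherwise let $w$ be the restriction of ${\rm ord}_E$ to $k$. Extend $w$ to a finite extension of $k$ over which $V$ has a point. The identity component of the special fibre of the N\'eron model gives a divisorial valuation. Let $v$ be its restriction to $K$, scaled so as to extend $w$. It is fixed by the sections that meet the identity component, and these form a subgroup of finite index.

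To compare $v$ and ${\rm ord}_E$ we use a standard argument (cf. [BFJ]). Take a regular projective model of $V$ over the valuation ring of $w$, on which both valuations are components of the special fibre $\sum\mu_aE_a$. Let $P$ be relatively ample and $e=\dim V$. Intersect ${\rm div}\,\theta$ with $E_b\cdot P^{e-1}$. The horizontal zeros and poles contribute $O(\deg\theta)$, so
$$\sum_a{\rm ord}_{E_a}(\theta)\,(E_a\cdot E_b\cdot P^{e-1})=O(\deg\theta)\quad{\rm for\ all}\ b\,.$$
By Zariski's lemma, the kernel of this intersection matrix is spanned by $(\mu_a)$. Hence the numbers ${\rm ord}_{E_a}(\theta)/\mu_a$ agree up to $O(\deg\theta)$. This proves \eqref{izumi}.

{\bf 3.} We now prove the proposition. The vector
$$R_s(D)=\overline{t_s^*D}-\bar D-M_{\ell(\bar D),s}$$
is additive in the divisor $D$ on $V$. If $D={\rm div}\,\theta$, then $\bar D=-\sum_{E\in\mathcal E}{\rm ord}_E(\theta)E$ in $N$. So $\Vert R_s(D)\Vert=O(\deg\theta)$ by \eqref{izumi}.

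Next let $D$ be a fixed very ample divisor, and let $\theta_0,\dots,\theta_r\in K$ be a basis of $H^0(V,D)$. The naive height of $x+s\in V(K)$ is the degree of
$$\overline{t_s^*D}-\sum_{E\in\mathcal E}\min_j{\rm ord}_E(t_s^*\theta_j)\,E\,.$$
The sum is bounded by \eqref{izumi}. So $\Vert R_s(D)\Vert=O(1+\Vert s\Vert)$ by N\'eron and Tate.

Finally, fix very ample divisors $D_j$ forming a basis of $({\rm Pic}\,V)_\Q$. Any prime divisor is of the form $D=\sum r_jD_j+q\,{\rm div}\,\theta$ with $r_j,q\in\Q$. The $r_j$ and the degree of $D$ are $O(|\bar D|)$. Therefore $|q|\deg\theta$ is also $O(|\bar D|)$. The two estimates above now give the proposition, and with it Theorem (\ref{all}). \qed

\end{document}
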